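# A Short Proof of Coherence-free Entrywise Eigenvector Estimation in the Rank-one Signal-plus-noise Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The entrywise error of the leading eigenvector of a noisy rank-one matrix grows with the coherence of the signal. Yan and Levin (2024) introduced a refinement of this eigenvector and proved that its error is free of coherence. We give a short, self-contained proof of their theorem. To analyze one entry of the eigenvector, we remove one column of the noise matrix and sum a geometric series, whose terms are linear in one row of the noise. The rest of the argument is elementary algebra on a single noise event. No auxiliary eigenvectors, Davis–Kahan bounds or moment counts are needed. The proof recovers the original rate and probability, and it does not require the noise entries to have symmetric distributions or equal variances.

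## 1 Introduction

Many guarantees for spectral methods, such as exact recovery of communities, require control of each entry of an eigenvector [1, 4]. Bounds of this kind usually deteriorate when the signal is concentrated on a few coordinates. This paper concerns an estimator that avoids the deterioration, and the question of how little is needed to prove that it does.

### 1.1 Eigenvector estimation in the rank-one model

We observe

$$
Y=\lambda^\star u^\star u^{\star\top}+W\in\mathbb R^{n\times n}, \tag{1}
$$

where $\lambda^\star\in\mathbb R$ and the unit vector $u^\star$ are unknown, and $W$ is a symmetric noise matrix.

**Assumption 1.** The variables $W_{ij}$, $i\le j$, are independent, and $\mathbb E e^{tW_{ij}}\le e^{\nu_Wt^2/2}$ for all $t\in\mathbb R$.

The loss of an estimate $\hat u$ is $d_\infty(\hat u,u^\star)=\min_\pm\|\hat u\mp u^\star\|_\infty$, and the coherence of the signal is $\mu=n\|u^\star\|_\infty^2$. For Gaussian noise of variance $\sigma^2$, the standard bound on the loss of the leading eigenvector of $Y$ has order $\sigma(\sqrt{\log n}+\sqrt\mu)/|\lambda^\star|$ [4, Theorem 4.1]. The main result of Yan and Levin [10, Theorem 1] is that a refined estimator has loss $O(\sqrt{\nu_W}\log^{5/2}n/|\lambda^\star|)$, whatever the value of $\mu$. We reprove this result for the same estimator.

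### 1.2 Earlier approaches to entrywise bounds

The only proof of this theorem known to us is the original one [10, Appendix D]. It uses the leave-one-out method [1, 4, 12], which compares the eigenvector of $Y$ with those of $n$ auxiliary matrices through the Davis–Kahan theorem. The main estimates for this step are imported from [4]. Four more lemmas control index sets, signs and noise sums, and the final argument tracks six families of events.

Another route to entrywise bounds is the Neumann expansion of Eldridge, Belkin and Wang [5]; see also [3]. It requires bounds on the polynomials $e_j^\top W^ku^\star$, which are obtained by combinatorial moment computations [6, 11]. A third route, taken by Liu, Wang and Wang [8] for the unrefined spectral estimator, goes through isotropic local laws.

We expand in powers of $WP_j$, where $P_j$ sets coordinate $j$ to zero. Row $j$ of the noise enters $e_j^\top(WP_j)^ku^\star$ exactly once, so this quantity is a sum of conditionally independent subgaussian variables.

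The ingredients have clear precedents. The expansion combines the series of [5] with the Schur complement identity for resolvent entries, which is standard in random matrix theory [2]. The independence of a row from the remaining entries is also the principle behind the leave-one-out method. From [10] we keep the idea that a gap around the threshold makes the selected coordinates deterministic, and the separate treatment of large and small entries. Our contribution is the short argument that results from combining them.

### 1.3 Notation and roadmap

We write $e_j$ for the standard basis vectors, $P_j=I-e_je_j^\top$, $\|\cdot\|$ for the operator norm, and $a\vee b=\max\{a,b\}$. For $x\in\mathbb R^n$ and $\alpha>0$, the *sign pattern* $s_\alpha(x)$ is the vector whose $j$th entry is $\operatorname{sgn}(x_j)$ if $|x_j|\ge\alpha$, and zero otherwise.

Section 2 states the key lemma, the estimator and the theorem. Section 3 discusses the scope of the result. Complete proofs are in Appendices A and B. Their only external input is the standard net bound for the operator norm, which is stated where it is used.

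## 2 Rank-one eigenvector estimation

Our starting point is a deterministic bound on a single entry of the eigenvector.

**Lemma 1.** *In Equation (1), suppose that $\lambda^\star>3\|W\|$. Let $u$ be a unit eigenvector for the largest eigenvalue of $Y$, with $u^\top u^\star\ge0$. Fix $j$ and $\tau\ge0$, and suppose that*

$$
|e_j^\top(WP_j)^ku^\star|\le k\tau\|W\|^{k-1}\qquad\text{for all }k\ge1. \tag{2}
$$

*Then*

$$
|u_j-u_j^\star|\le\frac{\tau+2\|W\|\,|u_j|}{\lambda^\star-3\|W\|}. \tag{3}
$$

We will see that Equation (2) holds with high probability for $\tau=7\sqrt{\nu_W\log n}$. Coherence then enters Equation (3) only through a small *relative* error in $u_j$. Such an error is harmless for small entries, and it cannot carry an entry across a gap of fixed relative width. These two facts explain why the estimator works.

The estimator selects a threshold from the grid

$$
\mathcal A=\{(\log n)^{-\ell/2}:\ell=1,\dots,\lceil L\rceil-1\}\cup\{(2n)^{-1/2}\},\qquad L=\frac{\log(2n)}{\log\log n}.
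$$

We use only that every $\alpha\in\mathcal A$ is at least $(2n)^{-1/2}$. The remaining hypotheses follow [10].

**Assumption 2.** For some $\alpha_0\in\mathcal A$ and some constant $\epsilon_0\in(0,1]$, at least $(\alpha_0\log n)^{-2}$ indices satisfy $|u_j^\star|\ge\alpha_0$, and no $|u_j^\star|$ lies in $[(1-\epsilon_0)\alpha_0,(1+\epsilon_0)\alpha_0]$.

**Assumption 3.** The signal satisfies $|\lambda^\star|\ge(200/\epsilon_0)\sqrt{\nu_Wn\log n}$.

**Assumption 4.** An estimate $\hat\lambda$, which may depend on $Y$, satisfies $|\hat\lambda-\lambda^\star|\le C_2\sqrt{\nu_W}\log^{5/2}n$ with probability $1-O(n^{-8}\log n)$.

**Algorithm 1** (Yan and Levin [10]). *Input:* $Y$, $\hat\lambda$, a gap width $\beta>0$, and a noise level $\sigma\le\sqrt{\nu_W}$.

1. If $\hat\lambda<0$, negate $Y$ and $\hat\lambda$. Compute a unit eigenvector $u$ for the largest eigenvalue of $Y$.
2. Choose any $\alpha\in\mathcal A$ that passes both of the following tests, and put $s=s_\alpha(u)$:
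$$
\|s_\alpha(u)\|_2^2\ge(\alpha\log n)^{-2}, \tag{4}
$$
$$
\text{no }|u_j|\text{ lies in }\big((1-\beta)\alpha,(1+\beta)\alpha\big). \tag{5}
$$
3. Return the vector with entries
$$
\hat u_j=\begin{cases}u_j&\text{if }|u_j|\le(\sigma/\hat\lambda)\log n,\\[1mm] (Ys)_j\big/\sqrt{\hat\lambda\,s^\top Ys}&\text{otherwise.}\end{cases} \tag{6}
$$

**Remark 1.** This is Algorithm 1 of [10] in vector notation. That paper uses the support $\hat I$ of $s$ and a diagonal sign matrix $Q$ with $Q\mathbf 1_{\hat I}=s$. Its quantities $\hat S^2$ and $Q_{jj}\hat v_j$ are therefore $s^\top Ys$ and the second line of Equation (6). The negation of $\hat\lambda$ in Step 1 is implicit there. The formula is a rescaled rank-one Nyström approximation [7], and it is unchanged when $s$ is multiplied by a positive number.

**Theorem 1.** *Suppose that Assumptions 1–4 hold, and take $\beta=\epsilon_0/2$ as in [10]. For $n$ sufficiently large, the following holds with probability $1-O(n^{-8}\log n)$. Some threshold passes both tests in Step 2, and for every such threshold the output is well defined and satisfies*

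$$
d_\infty(\hat u,u^\star)\le\frac{C\sqrt{\nu_W}\log^{5/2}n}{|\lambda^\star|},\qquad C=14+2(C_2\vee7). \tag{7}
$$

*More precisely, for one choice of the sign of $u^\star$ and all $j$,*

$$
|\hat u_j-u_j^\star|\le\frac{\sqrt{\nu_W}}{|\lambda^\star|}\Big(14\log^{3/2}n+2(C_2\vee7)\,|u_j^\star|\log^{5/2}n\Big). \tag{8}
$$

**Remark 2.** Theorem 1 contains Theorem 1 of [10]. That result assumes in addition that the noise entries are symmetric about zero with common variance $\sigma^2$, which forces $\sigma\le\sqrt{\nu_W}$. It also has a constant larger than $2400/\epsilon_0$ in Assumption 3. In both versions, $C$ absorbs the constant $C_2$ and depends on nothing else.

## 3 Discussion, limitations and conclusion

The coherence-free rate follows from a geometric series, the stability of a sign pattern across a gap, and the scale invariance of Equation (6). The leading eigenvalue of $Y$ depends on all of the noise, but it appears in the series only through scalar coefficients. A crude lower bound on it therefore suffices, and it never has to be decoupled from a row of $W$.

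We retain the gap condition in Assumption 2, which Yan and Levin conjecture to be removable. Although Theorem 1 allows unequal variances, the eigenvalue estimates that [10] proposes for Assumption 4 rely on a common variance. We do not address the rank-$r$ algorithm or the minimax lower bounds of that paper.

## A Proof of Lemma 1

*Proof.* The largest eigenvalue satisfies $\lambda\ge u^{\star\top}Yu^\star\ge\lambda^\star-\|W\|$, so $\rho:=\|W\|/\lambda<1/2$. (It is also the largest in magnitude, since all eigenvalues are at least $-\|W\|$.) The eigenvector equation reads

$$
u=cu^\star+Wu/\lambda,\qquad c=\lambda^\star u^\top u^\star/\lambda\ge0,
$$

and taking norms gives $|c-1|\le\rho$. Substituting $u=P_ju+u_je_j$ on the right yields

$$
(I-WP_j/\lambda)\,u=cu^\star+u_jWe_j/\lambda.
$$

Since $\|WP_j/\lambda\|\le\rho$, we may invert by a geometric series. Coordinate $j$ of the result is

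$$
u_j=cu_j^\star+c\sum_{k\ge1}\frac{e_j^\top(WP_j)^ku^\star}{\lambda^k}+u_j\sum_{k\ge0}\frac{e_j^\top(WP_j)^kWe_j}{\lambda^{k+1}}.
$$

By Equation (2), the first sum is at most $(\tau/\lambda)\sum_{k\ge1}k\rho^{k-1}=\tau/(\lambda(1-\rho)^2)$ in absolute value. The second is at most $\rho/(1-\rho)$. Dividing by $c\ge1-\rho$ and using $|1-1/c|\le\rho/(1-\rho)$, we obtain

$$
|u_j-u_j^\star|\le\Big|\frac{u_j}{c}-u_j^\star\Big|+\frac{\rho|u_j|}{1-\rho}\le\frac{\tau+2\|W\|\,|u_j|}{\lambda(1-\rho)^2}.
$$

Finally, $\lambda(1-\rho)^2\ge\lambda-2\|W\|\ge\lambda^\star-3\|W\|$. ∎

## B Proof of Theorem 1

The output of Algorithm 1 is unchanged if we multiply $Y$, $\hat\lambda$ and $\sigma$ by the same positive number, or if we negate both $Y$ and $\hat\lambda$. We may therefore assume that $\nu_W=1$ and $\lambda^\star>0$. Put $\tau=7\sqrt{\log n}$.

### B.1 Technical lemmas

Lemma 2 contains all of the probability in the argument.

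**Lemma 2.** *Under Assumption 1, with probability $1-O(n^{-10})$:*

*(a) $\|W\|\le8\sqrt n$;*

*(b) Equation (2) holds for every $j$;*

*(c) $\|Ws\|_\infty\le\tau\|s\|_2$ and $|s^\top Ws|\le\tau\|s\|_2^2$ for every $s$ of the form $s_\alpha(u^\star)$.*

*Proof.* For fixed $x,y$, the form $x^\top Wy$ is a linear combination of the independent variables $W_{ij}$, $i\le j$. Its squared coefficients sum to

$$
\sum_ix_i^2y_i^2+\sum_{i<j}(x_iy_j+x_jy_i)^2\le2\|x\|_2^2\|y\|_2^2.
$$

The Chernoff bound then gives, for $t>0$,

$$
\mathbb P\big(|x^\top Wy|>t\|x\|_2\|y\|_2\big)\le2e^{-t^2/4}. \tag{9}
$$

(a) There is a set of at most $9^n$ unit vectors over which $\|A\|\le2\max_x|x^\top Ax|$ for every symmetric matrix $A$ [9, Lemmas 5.2 and 5.4]. By Equation (9) with $t=4\sqrt n$, the failure probability is at most $2\cdot9^ne^{-4n}$.

(b) Since $P_j^2=P_j$, we have

$$
e_j^\top(WP_j)^ku^\star=e_j^\top Wy,\qquad y=(P_jWP_j)^{k-1}P_ju^\star,\qquad\|y\|_2\le\|W\|^{k-1}.
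$$

The vector $y$ is independent of the row $e_j^\top W$. Conditioning on $y$ and applying Equation (9) with $t=k\tau$ bounds the failure probability for the pair $(j,k)$ by $2n^{-12k}$. The sum over $j$ and $k$ is $O(n^{-11})$.

(c) The vector $u^\star$ has at most $n$ nonzero sign patterns, and they are deterministic. For each one, apply Equation (9) with $t=\tau$, $y=s$ and $x\in\{e_1,\dots,e_n,s\}$. The failure probability is at most $2n(n+1)n^{-12}$. ∎

Lemma 3 shows that a gap protects the sign pattern.

**Lemma 3.** *Let $\alpha>0$ and $0<\beta\le1/2$, and suppose that $|u_j-u_j^\star|\le\frac\beta4(\alpha+|u_j|)$ for all $j$.*

*(i) If Equation (5) holds, then $s_\alpha(u)=s_\alpha(u^\star)$.*

*(ii) If no $|u_j^\star|$ lies in $[(1-2\beta)\alpha,(1+2\beta)\alpha]$, then Equation (5) holds.*

*Proof.* (i) If $|u_j|\le(1-\beta)\alpha$, then $|u_j^\star|\le(1-\beta)\alpha+\beta\alpha/2<\alpha$. If $|u_j|\ge(1+\beta)\alpha$, then

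$$
\operatorname{sgn}(u_j)\,u_j^\star\ge(1-\beta/4)(1+\beta)\alpha-\beta\alpha/4\ge\alpha.
$$

(ii) If some $|u_j|$ were within $\beta\alpha$ of $\alpha$, then $|u_j-u_j^\star|\le\beta\alpha$, and $|u_j^\star|$ would be within $2\beta\alpha$ of $\alpha$. ∎

### B.2 Proof of the theorem

*Proof.* We work on the intersection of the events in Lemma 2 and Assumption 4, which has probability $1-O(n^{-8}\log n)$. Let $\Delta=(C_2\vee7)\log^{5/2}n$. By Assumption 3, we may take $n$ large enough that $\Delta\le\lambda^\star/2$ and $\log n\ge2$. Then $\hat\lambda\ge\lambda^\star/2>0$, so Step 1 negates nothing.

Replacing $u^\star$ by $-u^\star$ affects neither the hypotheses nor the events, so we may assume that $u^\top u^\star\ge0$. Since $3\|W\|\le24\sqrt n\le\lambda^\star/2$, Lemma 1 gives

$$
|u_j-u_j^\star|\le\frac{14\sqrt{\log n}+32\sqrt n\,|u_j|}{\lambda^\star}\qquad\text{for all }j. \tag{10}
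$$

We have $\lambda^\star\ge(100/\beta)\sqrt{n\log n}$ and $\min\mathcal A=(2n)^{-1/2}$. Hence the right-hand side is at most $\frac\beta4(\alpha+|u_j|)$ for every $\alpha\in\mathcal A$, and Lemma 3 applies to the whole grid.

By Assumption 2 and Lemma 3(ii), $\alpha_0$ passes test (5). Then $s_{\alpha_0}(u)=s_{\alpha_0}(u^\star)$ by Lemma 3(i), so $\alpha_0$ also passes test (4). Now let $\alpha$ be any threshold that passes both tests. By Lemma 3(i), the algorithm uses $s=s_\alpha(u^\star)$.

**Part I. The refined entries.** By test (4),

$$
s^\top u^\star\ge\alpha\|s\|_2^2\ge\|s\|_2/\log n>0.
$$

Thus $z=s/(s^\top u^\star)$ satisfies $z^\top u^\star=1$ and $\|z\|_2\le\log n$. Lemma 2(c) gives $\|Wz\|_\infty\le7\log^{3/2}n$ and $|z^\top Wz|\le\Delta$. Replacing $s$ by $z$ in the second line of Equation (6), we find

$$
\hat u_j=\frac{\lambda^\star u_j^\star+(Wz)_j}{D},\qquad D=\sqrt{\hat\lambda\,(\lambda^\star+z^\top Wz)}.
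$$

Both factors under the root lie in $[\lambda^\star-\Delta,\lambda^\star+\Delta]$. They are therefore positive, and their geometric mean $D$ lies in the same interval. It follows that

$$
|\hat u_j-u_j^\star|=\frac{|(\lambda^\star-D)u_j^\star+(Wz)_j|}{D}\le\frac{2\Delta|u_j^\star|+14\log^{3/2}n}{\lambda^\star}.
$$

**Part II. The entries copied from $u$.** Here $|u_j|\le(\sigma/\hat\lambda)\log n\le2\log n/\lambda^\star$, so Assumption 3 gives $32\sqrt n\,|u_j|\le\sqrt{\log n}$. By Equation (10),

$$
|\hat u_j-u_j^\star|\le\frac{15\sqrt{\log n}}{\lambda^\star}\le\frac{14\log^{3/2}n}{\lambda^\star}.
$$

The two parts prove Equation (8). Equation (7) follows because $|u_j^\star|\le1$. ∎
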